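\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\epsilon}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The Yamabe problem on almost smooth spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akutagawa, Carron and Mazzeo proved that the Yamabe functional of a compact almost smooth
metric-measure space has a bounded minimizer when its infimum lies below a local threshold.
We give an elementary proof, which covers all three of their hypotheses on the scalar curvature
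as well as their positive lower bound. It consists of applying the Sobolev inequality to
truncations, and uses no heat kernel, Green function or maximal function. It also shows that for
existence an $L^1$ Morrey bound on the negative part of the scalar curvature is enough.
\end{abstract}

\section*{Introduction}
This note gives a short proof of the general existence theorem of Akutagawa, Carron and Mazzeo
\cite[Theorem 1.12]{ACM1} for the Yamabe problem on singular spaces. The problem is to minimize
\[
Q_g(u)=\frac{\int_M\big(|du|^2+\frac{n-2}{4(n-1)}\scal_g u^2\big)\,d\mu}
{\big(\int_M|u|^{\frac{2n}{n-2}}\,d\mu\big)^{\frac{n-2}{n}}},\qquad n\ge3 .
\]
On a closed manifold, Yamabe, Trudinger and Aubin showed that the infimum $Y(M,[g])$ is attained
once it is smaller than its value for the round sphere; see \cite{LP}. In \cite{ACM1}, $M$ is a
compact metric space, smooth only on an open dense subset, which is Ahlfors regular and carries a
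Sobolev inequality. Stratified spaces with iterated edge metrics are the main examples. The place
of the sphere is taken by a local Yamabe invariant $Y_\ell$ or a local Sobolev constant $S_\ell$.
Under any one of three integrability conditions on $\scal_g$ there is then a bounded minimizer,
and under two of them it is bounded away from zero \cite[Proposition 1.15]{ACM1}.

The original proof passes through subcritical problems. It obtains compactness from the heat
semigroup, upper bounds from Moser iteration and the Green operator, and the lower bound from an
argument of Gursky. The hardest case is that of a Morrey condition on $\scal_g$, which is the one
needed for edges of low codimension. As no Poincar\'e inequality is assumed, this case is treated
with the Gaussian upper bound for the heat kernel and two maximal function arguments. The simplest
earlier proof in this generality that we know is in the sequel \cite{ACM2}, where the Brezis--Lieb
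lemma \cite{BL} replaces the subcritical problems. That proof keeps the heat kernel, proves
boundedness in two stages (first $u\in L^q$ for all finite $q$, then a linear estimate), and refers
back to \cite{ACM1} for the Morrey case. There are also proofs in special settings, by Nobili and
Violo \cite{NV} for RCD spaces and by Zhang and Zhou \cite[\S 11.1]{ZZ} for conical K\"ahler
metrics.

Our starting point is that the Sobolev inequality, applied once on each dyadic ball around a point,
bounds the value of a function there by its energies on these balls. By Fubini's theorem,
$W^{1,2}$ then embeds in $L^p$, for some $p>2$, with respect to any Morrey weight. After this the
three cases need no separate treatment. An arbitrary minimizing sequence subconverges, by the
triangle inequality and Rellich's theorem on the smooth locus. A single level set lemma, applied
to $u$ and then to $-\log u$, gives both the upper and the lower bound.

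The ingredients have classical sources. In $\mathbb R^n$ the weighted embedding is a case of the
trace inequality of Adams \cite{Ad}. Our proof of it borrows from Kilpel\"ainen and Mal\'y
\cite{KM} the idea of raising the level as the ball shrinks; they use it for supersolutions, and
we use it for arbitrary functions. The level set lemma is De Giorgi's iteration \cite{DG}, which
is known to apply to equations of critical growth, see \cite{HKWZ}, and the use of the logarithm
goes back to Moser \cite{Mo}. The localization in \S 1.2 is a variant of the partition of unity
argument of \cite[Proposition 1.4]{ACM1}. The splitting of a minimizing sequence follows
\cite{BL} and \cite{ACM2}, and deducing compactness from almost everywhere convergence is a
standard device, see \cite{HK}. None of these works is used as a black box. Apart from measure
theory and basic facts on Sobolev functions, we quote only Rellich's theorem, interior elliptic
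regularity and the strong maximum principle, all on the smooth locus \cite{GT}.

\section{Estimates on almost smooth spaces}
We first recall the setting and state the weighted embedding. We then introduce the local
invariants, and finish with the two level set arguments on which the proof rests.

\subsection{The spaces and their curvature}
Let $(M,d)$ be a compact metric space with an open dense subset $\Omega$ which is a smooth manifold
of dimension $n\ge3$. On $\Omega$, $d$ is the distance of a smooth Riemannian metric $g$. In
particular $\Omega$ is connected, a fact which matters only for the positivity of the minimizer.
The measure is $d\mu=h^2dV_g$, with $h\in\calC^\infty(\Omega)\cap\calC^0(M)$ positive, and
$\Delta=h^{-2}\operatorname{div}(h^2\nabla\,\cdot\,)$; the geometric case is $h=1$.

We write $2^*=2n/(n-2)$ and $t_\pm=\max\{\pm t,0\}$. The norm of $L^q(\mu)$ is $\|\cdot\|_q$, and
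$W^{1,2}(M)$ is the completion of $\Lip(M)$ for $\|f\|_{1,2}^2=\|df\|_2^2+\|f\|_2^2$. Put
\[
V=\frac{n-2}{4(n-1)}\scal_g .
\]
The following assumptions are those of \cite{ACM1}, less a condition on Hausdorff measure which
we do not need.

\medskip
\noindent\fbox{\textsl{Hypotheses:}}
\begin{enumerate}
\item[i)] $\calC^1_0(\Omega)$ is dense in $W^{1,2}(M)$.
\item[ii)] $C_A^{-1}r^n\le\mu(B(x,r))\le C_Ar^n$ for all $x\in M$ and $0<r\le\diam M$.
\item[iii)] $\|f\|_{2^*}^2\le C_S\|f\|_{1,2}^2$ for all $f\in W^{1,2}(M)$.
\item[iv)] One of the following holds:
\begin{itemize}
\item[a)] $V\in L^q$ for some $q>n/2$;
\item[b)] there are $q>1$, $\alpha\in[0,2)$ and $C$ such that
$\int_{B(x,r)}|V|^q\,d\mu\le Cr^{n-\alpha q}$ for all $x\in M$ and $r>0$;
\item[c)] $V_-\in L^q$ for some $q>n/2$.
\end{itemize}
\end{enumerate}

Hypotheses i)--iii) are in force throughout. By ii) and compactness $\mu(M)<\infty$, so after
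enlarging $C_A$ we may use ii) for all $r\le1$. Applying i) to the constant $1$ shows that
$\mu(M\setminus\Omega)=0$.

If $F$ is Lipschitz and piecewise $\calC^1$ and $f\in W^{1,2}(M)$, then $F(f)\in W^{1,2}(M)$.
Indeed, if $f_j\in\Lip(M)$ converge to $f$, then the $F(f_j)$ are bounded in $W^{1,2}(M)$ and
converge to $F(f)$ in $L^2$. The usual chain rule on $\Omega$ \cite[Theorem 7.8]{GT} computes the
differential. Note also that $\|f\|_2^2\le\mu\{f\ne0\}^{2/n}\|f\|_{2^*}^2$ by H\"older's
inequality, so iii) gives
\begin{equation}\label{small}
\|f\|_{1,2}^2\le2\|df\|_2^2\qquad\text{whenever}\quad C_S\,\mu\{f\neq0\}^{2/n}\le\tfrac12 .
\end{equation}

We call a measurable function $P\ge0$ a \emph{Morrey weight} if, for some $\alpha\in[0,2)$ and
some $C$,
\begin{equation}\label{morrey}
\int_{B(x,r)}P\,d\mu\le Cr^{n-\alpha}\qquad\text{for all }x\in M,\ 0<r\le1 .
\end{equation}
By H\"older's inequality and ii), $|V|$ is a Morrey weight in case a), with $\alpha=n/q$, and in
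case b), with the given $\alpha$. In the same way $V_-$ is one in case c). This is the only use we
make of iv). The following lemma is proved at the end of \S 1.3, directly from ii) and iii).

\begin{lem}\label{trace}
Let $P$ be a Morrey weight and $d\nu=(1+P)\,d\mu$. There are $p\in(2,2^*)$ and $C_P$ such that
\[
\|f\|_{L^p(\nu)}\le C_P\|f\|_{1,2}\qquad\text{for all }f\in W^{1,2}(M).
\]
\end{lem}

Splitting $M$ into $\{P\le T\}$ and $\{P>T\}$, we deduce that
\[
\int Pf^2\,d\mu\le T\|f\|_2^2+\nu\{P>T\}^{1-2/p}\,C_P^2\|f\|_{1,2}^2 .
\]
The measure $\nu$ is finite, so $\nu\{P>T\}\to0$ as $T\to\infty$. Hence for each $\e>0$ there is
$C_\e$ with
\begin{equation}\label{form}
\int Pf^2\,d\mu\le\e\|df\|_2^2+C_\e\|f\|_2^2\qquad\text{for all }f\in W^{1,2}(M).
\end{equation}

\subsection{The local invariants}
Suppose that $V_-$ is a Morrey weight. By \eqref{form}, the energy
\[
E(f)=\int\big(|df|^2+Vf^2\big)\,d\mu\in(-\infty,+\infty]
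\]
is defined for every $f\in W^{1,2}(M)$. For $\calU\subset M$ open, let $W^{1,2}_0(\calU)$ be the
closure of the Lipschitz functions with compact support in $\calU$. Following \cite{ACM1}, set
\begin{align*}
S(\calU)&=\inf\{\|df\|_2^2: f\in W^{1,2}_0(\calU),\ \|f\|_{2^*}=1\},
& S_\ell&=\inf_{x\in M}\lim_{r\to0}S(B(x,r)),\\
Y(\calU)&=\inf\{E(f): f\in W^{1,2}_0(\calU\cap\Omega),\ \|f\|_{2^*}=1\},
& Y_\ell&=\inf_{x\in M}\lim_{r\to0}Y(B(x,r)).
\end{align*}
The limits exist by monotonicity. The global invariant is $Y=Y(M,[g])=Y(M)$. By i), it is the
infimum of $Q_g$ over $W^{1,2}(M)\setminus\{0\}$.

\begin{prop}\label{local}
If $V_-$ is a Morrey weight, then $0<S_\ell\le Y_\ell$. Moreover, for each
$\Lambda\in(0,Y_\ell)$ there is $C$ such that
\begin{equation}\label{sharp}
\Lambda\|f\|_{2^*}^2\le E(f)+C\|f\|_2^2\qquad\text{for all }f\in W^{1,2}(M).
\end{equation}
\end{prop}

\begin{proof}
By iii) and \eqref{small}, $S_\ell\ge1/(2C_S)$. For any ball $B$ and $0<\e<1$, \eqref{form} and
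H\"older's inequality give $Y(B)\ge(1-\e)S(B)-C_\e\,\mu(B)^{2/n}$. Shrinking the ball and then
letting $\e\to0$ yields $Y_\ell\ge S_\ell$.

Cover $M$ by finitely many balls $B(x_i,r_i)$ with $Y(B(x_i,2r_i))>\Lambda$. Put
$\rho_i=(r_i-d(x_i,\cdot))_+$ and $\chi_i=\rho_i/(\sum_k\rho_k^2)^{1/2}$. These functions are
Lipschitz, with $\sum\chi_i^2=1$ and therefore $\sum\chi_i\,d\chi_i=0$. By i), $\chi_if$ belongs
to $W^{1,2}_0(B(x_i,2r_i)\cap\Omega)$. The triangle inequality in $L^{2^*/2}$, applied to
$f^2=\sum(\chi_if)^2$, now gives
\[
\Lambda\|f\|_{2^*}^2\le\Lambda\sum_i\|\chi_if\|_{2^*}^2\le\sum_iE(\chi_if)
=E(f)+\int f^2\sum_i|d\chi_i|^2\,d\mu.\qedhere
\]
\end{proof}

\subsection{Two level set arguments}

\subsubsection{De Giorgi iteration}
The critical power is allowed in the next lemma, so that no preliminary gain of integrability
will be needed for the minimizer.

\begin{lem}\label{DG}
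Let $\nu$ and $p$ be as in Lemma~\ref{trace}. For each $C_0>0$ there is $\eta\in(0,1)$ with the
following property. Suppose that $v\in W^{1,2}(M)$ satisfies
\begin{equation}\label{level}
\int_{\{v>k\}}|dv|^2\,d\mu\le C_0\Big(\int_{\{v>k\}}v^p\,d\nu+\int_{\{v>k\}}v^{2^*}d\mu\Big)
\qquad\text{for all }k\ge1,
\end{equation}
and that $\|(v-K)_+\|_{1,2}\le\eta$ for some $K\ge1$. Then $v\le2K$ almost everywhere.
\end{lem}

\begin{proof}
For $j\ge0$ let $k_j=(2-2^{-j})K$, $v_j=(v-k_j)_+$ and $N_j=\|v_j\|_{1,2}$. Then
$N_j\le N_0\le1$. On the set $\{v>k_{j+1}\}$ we have $v_j/v\ge1-k_j/k_{j+1}\ge2^{-j-2}$, and also
$v_{j+1}^2\le v^{2^*}$. So \eqref{level} with $k=k_{j+1}$, followed by Lemma~\ref{trace} and iii),
gives
\[
N_{j+1}^2\le(C_0+1)\,2^{(j+2)2^*}\big(\|v_j\|_{L^p(\nu)}^p+\|v_j\|_{2^*}^{2^*}\big)
\le L^{j+1}N_j^p ,
\]
where $L>1$ depends only on $n,p,C_0,C_P,C_S$. Define $\lambda,\eta\in(0,1)$ by
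$L\lambda^{p-2}=1$ and $L\eta^{p-2}=\lambda^2$. If $N_j\le\eta\lambda^j$, then
\[
N_{j+1}^2\le(L\lambda^{p-2})^j\,(L\eta^{p-2})\,(\eta\lambda^j)^2=(\eta\lambda^{j+1})^2 .
\]
By induction, $\|(v-2K)_+\|_2\le N_j\le\eta\lambda^j\to0$.
\end{proof}

\subsubsection{A pointwise estimate}
For $f\in\Lip(M)$, $x\in M$ and $j\ge0$, put
\[
r_j=2^{-j},\qquad e_j(x)=r_j^{2-n}\int_{B(x,r_j)}\big(|df|^2+f^2\big)\,d\mu .
\]
With a Poincar\'e inequality, the next estimate would follow by comparing the averages of $f$ on
successive balls. We replace these averages by levels which $f$ exceeds on only a small part of
the ball.

\begin{lem}\label{pointwise}
There is $C=C(n,C_A,C_S)$ such that $|f(x)|\le C\sum_{j\ge0}e_j(x)^{1/2}$ for all $f\in\Lip(M)$
and $x\in M$.
\end{lem}

\begin{proof}
Since $n/(n-2)>1$, we can fix $\theta\in(0,C_A^{-1})$ so small that
$(11C_S\theta)^{n/(n-2)}\le2^{-n}\theta$. We may assume that $f(x)>0$, and then every $e_j(x)$ is
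positive. Define
\[
\delta_j=\big(e_j(x)/\theta\big)^{1/2},\qquad t_0=\delta_0,\qquad t_{j+1}=t_j+\delta_j,
\]
and let $B_j=B(x,r_j)$ and $A_j=B_j\cap\{f>t_j\}$. We claim that
\begin{equation}\label{density}
\mu(A_j)\le\theta r_j^n\qquad\text{for all }j\ge0 .
\end{equation}

For $j=0$ this is Chebyshev's inequality: $\mu(A_0)\le\delta_0^{-2}e_0(x)=\theta$. Assume it for
some $j$, and consider the Lipschitz function
\[
\phi=\chi\cdot\min\{(f-t_j)_+,\delta_j\},\qquad
\chi=\min\big\{1,\,(2-2d(x,\cdot)/r_j)_+\big\}.
\]
It equals $\delta_j$ on $A_{j+1}$, and almost everywhere
\[
0\le\phi\le\delta_j\one_{A_j},\qquad |d\phi|\le|df|\one_{B_j}+2\delta_jr_j^{-1}\one_{A_j}.
\]
By the choice of $\delta_j$ we have $\int_{B_j}|df|^2\,d\mu\le\theta\delta_j^2r_j^{n-2}$. Hence
iii), applied to $\phi$, gives
\[
\delta_j^2\,\mu(A_{j+1})^{\frac{n-2}{n}}
\le C_S\Big(2\int_{B_j}|df|^2\,d\mu+9\,\delta_j^2r_j^{-2}\mu(A_j)\Big)
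\le11C_S\theta\,\delta_j^2r_j^{n-2}.
\]
Thus $\mu(A_{j+1})\le2^{-n}\theta r_j^n=\theta r_{j+1}^n$, which proves \eqref{density}.

If $f(x)>\sup_jt_j$, then by continuity $A_j=B_j$ for large $j$, and \eqref{density} contradicts
the lower bound in ii). Therefore $f(x)\le\sup_jt_j\le2\theta^{-1/2}\sum_je_j(x)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trace}]
By ii) and \eqref{morrey}, $\nu(B(y,r))\le Cr^{n-\alpha}$ for $r\le1$. As $0\le\alpha<2$, we can
choose $p$ with $2<p<2(n-\alpha)/(n-2)\le2^*$. Then $\sigma=n-\alpha-(n-2)p/2$ is positive. By
density and Fatou's lemma it suffices to treat $f\in\Lip(M)$ with $\|f\|_{1,2}=1$. For such $f$
we have $e_j\le r_j^{2-n}$ everywhere, and by Fubini's theorem
\[
\int e_j\,d\nu=r_j^{2-n}\int\big(|df|^2+f^2\big)(y)\;\nu(B(y,r_j))\,d\mu(y)\le Cr_j^{2-\alpha}.
\]
It follows that $\int e_j^{p/2}\,d\nu\le Cr_j^{(2-n)(p/2-1)+2-\alpha}=Cr_j^{\sigma}$. By
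Lemma~\ref{pointwise} and Minkowski's inequality,
\[
\|f\|_{L^p(\nu)}\le C\sum_{j\ge0}\|e_j^{1/2}\|_{L^p(\nu)}\le C'\sum_{j\ge0}2^{-j\sigma/p}<\infty .
\qedhere
\]
\end{proof}

\section{The existence theorem}
We now construct the minimizer and bound it from above, and then turn to the bound from below.

\subsection{A bounded minimizer}

\begin{thm}\label{main}
Let $(M,g,\mu)$ satisfy i)--iii). Suppose that $V_-$ is a Morrey weight and that $Y<Y_\ell$. Then
there is $u\in W^{1,2}(M)\cap L^\infty(M)$ with $\|u\|_{2^*}=1$ and $E(u)=Y$. On $\Omega$ it is
smooth and positive, and
\begin{equation}\label{yamabe}
\Delta u-\frac{n-2}{4(n-1)}\scal_gu+Yu^{\frac{n+2}{n-2}}=0 .
\end{equation}
In particular, this holds under iv) a) or iv) b) if $Y<Y_\ell$, and under iv) c) if $Y<S_\ell$.
\end{thm}

\begin{proof}
The last assertion follows from the others, since $V_-$ is a Morrey weight in all three cases and
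$S_\ell\le Y_\ell$ by Proposition~\ref{local}.

As $V_+$ need not be integrable, we work in the Hilbert space $\calH$ of those $f\in W^{1,2}(M)$
for which $E(f)<\infty$, with $\|f\|_{\calH}^2=\|f\|_{1,2}^2+\int V_+f^2\,d\mu$. It contains
$\calC^1_0(\Omega)$. By \eqref{form}, $E$ is a bounded quadratic form on $\calH$, whose
polarization we denote by $E(\cdot,\cdot)$, and
\[
\|f\|_{\calH}^2\le2E(f)+C\|f\|_2^2\le2E(f)+C'\|f\|_{2^*}^2 .
\]
So $Y$ is finite, and any sequence with $\|u_j\|_{2^*}=1$ and $E(u_j)\to Y$ is bounded in $\calH$.
Replacing $u_j$ by $|u_j|$, we may take $u_j\ge0$. A subsequence converges weakly in $\calH$ to
some $u\ge0$. By Rellich's theorem on coordinate balls it converges in
$L^2_{\mathrm{loc}}(\Omega)$. Passing to a further subsequence, we may assume that
$w_j=u_j-u\to0$ almost everywhere and that $b=\lim\|w_j\|_{2^*}^2$ exists. By Fatou's lemma,
$a=\|u\|_{2^*}^2\le1$, so $\|w_j\|_{2^*}\le2$.

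For every measurable set $Z$, H\"older's inequality gives
\[
\|w_j\one_Z\|_2\le2\mu(Z)^{1/n},\qquad\|uw_j\one_Z\|_{2^*/2}\le2\|u\one_Z\|_{2^*}.
\]
Both bounds tend to $0$ with $\mu(Z)$, so $\|w_j\|_2\to0$ and $\|uw_j\|_{2^*/2}\to0$ by Vitali's
convergence theorem. The triangle inequality in $L^{2^*/2}$, applied to
$u_j^2=u^2+w_j^2+2uw_j$, therefore yields
\[
0\le1-a\le b .
\]
By weak convergence, $E(w_j)=E(u_j)-2E(u_j,u)+E(u)\to Y-E(u)$. Since $Y_\ell>0$, we can choose
$\Lambda$ with $Y_+<\Lambda<Y_\ell$. Apply \eqref{sharp} to $w_j$, let $j\to\infty$, and use
$E(u)\ge Ya$:
\[
\Lambda b\le Y-E(u)\le Y(1-a)\le Y_+\,b .
\]
This forces $b=0$. Hence $a=1$ and $E(u)=Y$, so $u$ is a minimizer. Its Euler--Lagrange equation is
\begin{equation}\label{EL}
\int\langle du,d\varphi\rangle\,d\mu=\int\big(Yu^{2^*-2}-V\big)u\varphi\,d\mu
\qquad\text{for all }\varphi\in\calH .
\end{equation}

To bound $u$, let $\nu$ and $p$ be given by Lemma~\ref{trace} with $P=V_-$. For $k\ge1$ the
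function $\varphi=(u-k)_+$ satisfies $0\le\varphi\le u$, and so lies in $\calH$. By \eqref{EL},
\[
\int_{\{u>k\}}|du|^2\,d\mu\le\int_{\{u>k\}}\big(V_-u^2+|Y|u^{2^*}\big)\,d\mu .
\]
As $u^2\le u^p$ on $\{u>k\}$, \eqref{level} holds for $v=u$ with $C_0=1+|Y|$. By dominated
convergence, $\|(u-K)_+\|_{1,2}\to0$ as $K\to\infty$. Lemma~\ref{DG} shows that $u\in L^\infty$.

Finally, \eqref{EL} says that $u$ is a bounded weak solution of \eqref{yamabe} on $\Omega$, so
$u\in\calC^2(\Omega)$ by interior elliptic regularity. Since $u\ge0$, $u\not\equiv0$ and $\Omega$
is connected, the strong maximum principle gives $u>0$ on $\Omega$, and then $u$ is smooth there.
\end{proof}

\begin{rem}
In the equation displayed in \cite[Theorem 1.12]{ACM1} the last term carries a factor
$\frac{n-2}{4(n-1)}$. This corresponds to the other usual normalization of $Y$, as the infimum of
$\frac{4(n-1)}{n-2}Q_g$.
\end{rem}

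\subsection{Uniform positivity}
It remains to see that, when $V_+$ is also controlled, $u$ does not degenerate at the singular set.

\begin{prop}
Suppose in addition that $|V|$ is a Morrey weight, as it is under iv) a) or iv) b). Then the
minimizer of Theorem~\ref{main} satisfies $\inf_\Omega u>0$.
\end{prop}

\begin{proof}
This time let $\nu$ and $p$ be given by Lemma~\ref{trace} with $P=|V|$. For $\e>0$ and $k\ge1$, set
\[
v=-\log(u+\e),\qquad\varphi=\big((u+\e)^{-1}-e^k\big)_+ .
\]
Both are Lipschitz, piecewise $\calC^1$ functions of $u\ge0$, and so lie in $W^{1,2}(M)$. Moreover
$\varphi\in\calH$, because $\varphi$ is bounded and $V$ is integrable. We have
\[
\langle du,d\varphi\rangle=-|dv|^2\one_{\{v>k\}},\qquad0\le u\varphi\le\one_{\{v>k\}} .
\]
Thus \eqref{EL} gives
\begin{equation}\label{log}
\int_{\{v>k\}}|dv|^2\,d\mu\le C_0\,\nu\{v>k\},\qquad C_0=1+|Y|\,\|u\|_\infty^{2^*-2}.
\end{equation}
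In particular $v$ satisfies \eqref{level}, with a constant that does not depend on $\e$. Let
$\eta$ be the corresponding number from Lemma~\ref{DG}.

Since $u>0$ almost everywhere and $\nu$ is finite, $m(K)=\nu\{u<e^{-K}\}$ tends to $0$ as
$K\to\infty$. Fix $K\ge1$ with $C_S\,m(K)^{2/n}\le\frac12$ and $2C_0\,m(K)\le\eta^2$. For every
$\e$ we have $\mu\{v>K\}\le\nu\{v>K\}\le m(K)$, so \eqref{small} and \eqref{log} give
\[
\|(v-K)_+\|_{1,2}^2\le2C_0\,m(K)\le\eta^2 .
\]
By Lemma~\ref{DG}, $v\le2K$, that is, $u+\e\ge e^{-2K}$. Letting $\e\to0$, we obtain
$u\ge e^{-2K}$.
\end{proof}

\end{document}
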